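\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Delay of Greedy Routing in Hypercubes, Butterflies and Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study greedy packet routing with first-in first-out queues and unit transmission times. For the $d$-dimensional hypercube at load $\rho$, we show that the mean delay is of order $d/(1-\rho)$, which proves a conjecture of Stamoulis and Tsitsiklis from 1991. With uniform destinations, the heavy-traffic scaled delay lies between $d/6$ and $d/4$; earlier bounds differed by a factor of order $d$. We then show that, at every load below one, the waiting time distribution in the $i$th dimension of a hypercube, or at the $i$th stage of a buffered butterfly, converges geometrically in $i$. This establishes, for uniform traffic and unit packets, the spatial steady state postulated by Kruskal, Snir and Weiss in 1988. Finally, on arrays of any fixed dimension, we show that the total waiting time of a packet has an exponential tail, uniformly in the side length.
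\end{abstract}

\section{Introduction}
Consider the hypercube $\{0,1\}^d$ with a first-in first-out (FIFO) queue on each directed arc. Every node generates packets according to a Poisson process of rate $\lambda$. The destination of a packet is obtained by flipping each bit of its origin independently with probability $p$. The packet corrects the differing bits in increasing order, and each transmission takes one unit of time. This scheme is called \emph{greedy routing}. Every arc carries the load $\rho=\lambda p$.

Stamoulis and Tsitsiklis \cite{ST} proved that the network is stable for $\rho<1$ and that its mean delay $T$ is at most $dp/(1-\rho)$. Their bounds place the heavy-traffic limit of $(1-\rho)T$ between $p/2$ and $dp$. They conjectured that, for every $p\in(0,1)$, the upper bound is correct up to a factor independent of $d$. The issue is whether a packet meets a long queue at every hop. Constant service times smooth the traffic, and for $p=1$ no packet waits after its first hop. The upper bound was extended to all networks with Markovian routing in \cite{HW}. The lower bound was improved in \cite{Mitz}, but the gap remained of order $d$.

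The obstacle is that the arrivals at an interior queue are correlated in time and have no known distribution. The same obstacle appears in the buffered butterfly, or banyan, network. Kruskal and Snir \cite{KS} computed the mean waiting time at its first stage and used it as an approximation for the others. Kruskal, Snir and Weiss \cite{KSW} obtained better approximations by assuming, on the evidence of simulations, that the later stages approach a spatial steady state. We know of no proof that this state exists. For two-dimensional arrays, Leighton \cite{Lei} and Kahale and Leighton \cite{KL} proved exponential tails for the waiting time, uniformly in the side length, under certain greedy protocols. The comparison method of \cite{Mitz,HW} covers FIFO in any dimension, but its bounds grow with the side length.

In this paper, we prove the conjecture of \cite{ST} (Theorem \ref{thm:cube}), prove geometric convergence to a spatial steady state (Theorem \ref{thm:limit}), and obtain tail bounds for FIFO arrays of every dimension (Theorem \ref{thm:array}). The mean bounds come from the drift of functions chosen so that only one cross term is unknown. This technique goes back to Kingman \cite{King}. It was developed for scheduling problems in \cite{ES,MS}, where state-space collapse makes the cross term small. Here we determine its sign instead, using Harris's inequality. For convergence, we replace the sources one at a time, as in Lindeberg's method, and express each change through a Russo-type formula as the effect of one second-class packet. That packet reaches a given queue with small probability, and it forgets its initial environment on the way.

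\emph{Notation.} For a sequence $Z$ indexed by $\mathbb{Z}$ and an interval $I$ of integers, $Z(I)=\sum_{t\in I}Z(t)$. The Wasserstein distance $\dist(Y,Y')$ is the supremum of $|\E f(Y)-\E f(Y')|$ over $1$-Lipschitz functions $f$. The constant $C$ may change from line to line.

\section{Preliminaries}
We describe the networks, reduce them to a common model, and collect some facts about a single queue.

\subsection{The Networks}
Except for the hypercube of the introduction, all networks operate in slotted time. In each slot, every queue that has a packet sends one, and that packet is available at its next queue in the following slot. Buffers are infinite. Service is FIFO, with ties broken without looking at destinations.

In the \emph{slotted hypercube}, each node generates a Poisson$(\lambda)$ number of packets at the start of each slot. Let $T_{\rm sl}$ be its mean delay. The following comparison is proved in Appendix \ref{app:slot}.

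\begin{lemma}\label{lem:slot}
For all $d$, $p$ and $\rho<1$, we have $|T-T_{\rm sl}|\le 1/2$.
\end{lemma}

The \emph{$k$-ary butterfly}, $k\ge2$, has $k^n$ inputs, $k^n$ outputs and $n$ stages of $k\times k$ switches, with a queue at each switch output. There is one path from each input to each output. In each slot, each input generates a packet with probability $\rho$, with a uniformly random destination.

The \emph{array} has nodes $\{1,\dots,m\}^d$, $m\ge2$, and a queue on each directed arc between neighbors. In each slot, each node generates a Bernoulli or Poisson number of packets with mean $\lambda$. Destinations are uniform, and a packet corrects its coordinates in increasing order along a shortest path.

In every model, packet generation is independent across nodes and slots.

\subsection{Tree Networks}
These networks share two properties. First, given the route of a packet so far, the law of its next queue depends only on its current queue. Since the service order ignores destinations, the next queue can be drawn independently at each transmission. Second, there is at most one route from any queue or source to any other queue. The queues upstream of a fixed queue therefore form a tree, and each source feeds at most one of them. This leads to the following model.

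A \emph{tree network} is a finite tree of queues directed toward a root $o$. Each vertex $u\ne o$ has a forwarding probability $a_u$ and i.i.d.\ Bernoulli$(a_u)$ coins $\xi_u(t)$. Each vertex $v$ has finitely many exogenous streams, each i.i.d.\ Bernoulli or i.i.d.\ Poisson, with sum $b_v(t)$. The coins and exogenous streams are independent, and we call them the \emph{primitives}. The dynamics are
\begin{align*}
A_v(t)&=b_v(t)+\sum_{u\to v}\xi_u(t)X_u(t), &
X_v(t)&=\ind\{Q_v(t)+A_v(t)\ge1\},\\
Q_v(t+1)&=(Q_v(t)+A_v(t)-1)^+, & U_v(t)&=1-X_v(t).
\end{align*}
Here the clock of each vertex has been shifted by its depth, so a forwarded packet reaches the next queue in the same slot. This does not affect waiting times. Packets that are not forwarded leave the tree.

The vertices $u$ with $u\to v$ are the \emph{feeders} of $v$. The \emph{input streams} of $v$ are its exogenous streams and the sequences $\xi_uX_u$ of its feeders. They depend on disjoint sets of primitives and so are independent. Let $\pi_v$ be the product of the forwarding probabilities on the path from $v$ to the root, with $\pi_o=1$. We assume that the loads $\rho_v=\E b_v(0)+\sum_{u\to v}a_u\rho_u$ lie in $(0,1)$, and we omit the subscript at the root. Thus $\rho=\sum_v\pi_v\E b_v(0)$.

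The recursions for $A_v$, $X_v$ and $Q_v$ are monotone. By Loynes's construction \cite{Loy}, applied from the leaves to the root, the network started empty at time $-n$ increases as $n\to\infty$ to a stationary ergodic network, in which $\E X_v(t)=\rho_v$ and
\begin{equation}\label{eq:loynes}
Q_v(t)=\sup_{s\ge0}\big(A_v([t-s,t))-s\big).
\end{equation}
In both the transient and stationary networks, $A_v(t)$, $X_v(t)$ and $Q_v(t)$ are nondecreasing functions of the primitives. We can therefore use the following inequality.

\begin{lemma}[Harris's inequality \cite{Har,EPW}]\label{lem:harris}
Let $F,F'$ be nonnegative functions of countably many independent real random variables. If both are nondecreasing, or both are nonincreasing, then $\E[FF']\ge\E F\,\E F'$. If one is nondecreasing and the other nonincreasing, the inequality is reversed.
\end{lemma}

The tree of a butterfly queue at stage $i$ is a complete $k$-ary tree with $i$ levels. All forwarding probabilities equal $1/k$, and each leaf has $k$ Bernoulli$(\rho/k)$ exogenous streams. In the slotted hypercube, an arc of dimension $i$ has
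\begin{equation}\label{eq:cube}
\begin{aligned}
&\text{a Poisson exogenous stream of rate }\rho(1-p)^{i-1},\text{ and}\\
&\text{one feeder of each dimension }j<i,\text{ with forwarding probability }p(1-p)^{i-j-1}.
\end{aligned}
\end{equation}
In both cases all loads equal $\rho$, and the tree depends on $i$ but not on the size of the network.

\subsection{A Single Queue}
Let $W$ be the stationary waiting time of a typical packet at the root. Exactly one arrival of slot $t$ waits $j$ slots if $Q(t)\le j<Q(t)+A(t)$, and none does otherwise. Hence, for $j\ge1$,
\begin{equation}\label{eq:wait}
\rho\,\Prob(W=j)=\Prob(Q(t+1)\ge j)-\Prob(Q(t)>j)=\Prob(Q(t)=j).
\end{equation}
In particular, $\E W=\E Q/\rho$.

Suppose that one packet is added to the arrivals of a queue in slot $t$, and let $S\ge t$ be the first idle slot of the original queue from $t$ on. The recursion shows that
\begin{equation}\label{eq:extra}
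Q(s)\text{ increases by one for }t<s\le S,\quad\text{and a departure is added in slot }S.
\end{equation}
All other queue lengths and departures are unchanged.

Call a stationary ergodic sequence $Z$ of nonnegative integers \emph{sub-Poisson} with rate $r$ if $\E Z(0)=r$ and $\E z^{Z(I)}\le e^{r(z-1)|I|}$ for all $z\ge1$ and all intervals $I$. This is a form of the ``better than Poisson'' property of \cite{BPR}. It holds for i.i.d.\ Bernoulli and Poisson sequences. It is preserved by independent sums. It is also preserved when each packet is retained independently with probability $x$, since this replaces $z$ by $1+x(z-1)$.

A \emph{run} of a queue is a maximal interval of busy slots. The queue is empty before and after a run, so a run of length $\ell$ contains exactly $\ell$ arrivals.

\begin{lemma}\label{lem:run}
Let $Z$ be sub-Poisson with rate at most $1-\delta$, where $0<\delta<1$. In the queue fed by $Z$, let $B(t)$ be the length of the run containing $t$, with $B(t)=0$ if $t$ is idle. Then
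\[
\Prob(Z(I)\ge|I|)\le e^{-\delta^2|I|/2},\qquad
\Prob(B(t)=\ell)\le \ell e^{-\delta^2\ell/2}\quad(\ell\ge1).
\]
\end{lemma}
\begin{proof}
For the first bound, use Markov's inequality with $z=1+\delta$ and $\log(1+\delta)\ge\delta-\delta^2/2$. For the second, sum over the $\ell$ intervals of length $\ell$ that contain $t$.
\end{proof}

\section{Upper Bounds Independent of the Depth}
We first show that the departures and the queue length at the root obey bounds that do not depend on the tree.

\begin{proposition}\label{prop:upper}
In a stationary tree network, every departure sequence and every input stream is sub-Poisson. For $z>1$ such that $e^{\rho(z-1)}<z$, the root satisfies
\begin{equation}\label{eq:pgf}
\E z^{Q}\le\frac{(1-\rho)(z-1)}{z-e^{\rho(z-1)}}.
\end{equation}
Consequently, all moments of $Q$ are finite, and $\E W\le\dfrac{\rho}{2(1-\rho)}$.
\end{proposition}
\begin{proof}
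Start the network empty at time $0$. Fix $z\ge1$ and define
\[
z_v=1+\pi_v(z-1),\qquad H(t)=\prod_{u\ne o}z_u^{Q_u(t)},\qquad G(t)=\E\big[z^{Q(t)}H(t)\big].
\]
The function $G$ is finite, and it is nondecreasing because the network starts empty. Put $\alpha=\prod_v\E z_v^{b_v(0)}$, so that $\alpha\le e^{\rho(z-1)}$. If $\mathcal F_t$ is generated by the primitives before slot $t$, then
\begin{equation}\label{eq:mart}
\E\big[z^{Q(t)+A(t)}H(t+1)\mid\mathcal F_t\big]=\alpha\,z^{Q(t)}H(t).
\end{equation}
To see this, give each packet at $v$ the factor $z_v$ and consider the product over all packets. Adding the exogenous arrivals multiplies its expectation by $\alpha$. Next let the vertices $u\ne o$ transmit, in order from the leaves. A transmission along $u\to v$ replaces a factor $z_u$ by $z_v^{\xi_u(t)}$. The coin is independent of everything revealed so far, and $\E z_v^{\xi_u(t)}=1+a_u(z_v-1)=z_u$. This proves \eqref{eq:mart}.

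Since $Q(t)+A(t)=Q(t+1)+X(t)$, we can iterate \eqref{eq:mart}. With Lemma \ref{lem:harris}, this gives
\[
\E\big[z^{X([t,t+\ell))}\big]\,G(t+\ell)
\le\E\big[z^{X([t,t+\ell))}z^{Q(t+\ell)}H(t+\ell)\big]
=\alpha^\ell G(t)\le\alpha^\ell G(t+\ell).
\]
Cancel $G(t+\ell)$ and let $t\to\infty$. By monotone convergence, the stationary sequence $X$ is sub-Poisson. The same holds at every vertex, by considering its subtree, and hence for every input stream.

If $U(t)=1$, then $Q(t)+A(t)=Q(t+1)=0$. Therefore $z^{Q(t)+A(t)}=z\,z^{Q(t+1)}-(z-1)U(t)$, and \eqref{eq:mart} yields
\[
zG(t+1)-(z-1)\E[U(t)H(t+1)]=\alpha G(t)\le\alpha G(t+1).
\]
Assume that $\alpha<z$. As $U(t)$ is nonincreasing in the primitives, two applications of Lemma \ref{lem:harris} give
\[
(z-\alpha)\,\E z^{Q(t+1)}\,\E H(t+1)\le(z-\alpha)G(t+1)\le(z-1)\,\E U(t)\,\E H(t+1).
\]
Cancel $\E H(t+1)$ and let $t\to\infty$ to obtain \eqref{eq:pgf}. The condition on $z$ holds just above $1$. Subtracting $1$ from \eqref{eq:pgf}, dividing by $z-1$ and letting $z\downarrow1$ gives $\E Q\le\rho^2/(2(1-\rho))$.
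\end{proof}

The function $H$ is the conditional generating function of the number of upstream packets that will eventually reach the root. Together with the packets at the root, these form a population with i.i.d.\ arrivals, whatever happens inside the tree. The size of this population grows with the depth, but Harris's inequality lets us cancel it from both sides.

\section{Lower Bound and Delay in the Hypercube}
We now show that treating the arrivals at a queue as independent across slots can only underestimate its mean waiting time.

\begin{proposition}\label{prop:lower}
In a stationary tree network, let $\phi_1\rho,\dots,\phi_L\rho$ be the rates of those input streams of the root that are not Poisson. Then
\[
\E W\ge\Big(1-\sum_{l=1}^L\phi_l^2\Big)\frac{\rho}{2(1-\rho)}.
\]
\end{proposition}
\begin{proof}
We have $Q(t+1)-U(t)=Q(t)+A(t)-1$ and $Q(t+1)U(t)=0$. Square the first identity and take expectations. The second moments of $Q$ are finite by Proposition \ref{prop:upper}, so they cancel. Using $\E U=1-\rho$, we get
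\begin{equation}\label{eq:drift}
2(1-\rho)\E Q=\E[A(A-1)]+2\operatorname{Cov}(Q(t),A(t)).
\end{equation}
The covariance is nonnegative by Lemma \ref{lem:harris}. In a fixed slot, $A$ is the sum of a Poisson variable and Bernoulli variables with means $\phi_l\rho$, all independent. Hence $\E[A(A-1)]=\rho^2(1-\sum_l\phi_l^2)$, and the result follows from $\E W=\E Q/\rho$.
\end{proof}

\begin{theorem}\label{thm:cube}
For all $d\ge1$, $0<p\le1$ and $0<\rho<1$, the mean delay of greedy routing in the continuous-time hypercube satisfies
\[
dp+\frac{1-p}{2-p}\cdot\frac{dp\rho}{1-\rho}-\frac12\;\le\;T\;\le\;dp+\frac12\cdot\frac{dp\rho}{1-\rho}+\frac12.
\]
In particular,
\[
\frac{1-p}{2-p}\,dp\le\liminf_{\rho\uparrow1}(1-\rho)T\le\limsup_{\rho\uparrow1}(1-\rho)T\le\frac{dp}{2},
\]
and the conjecture of Stamoulis and Tsitsiklis holds for every $p\in(0,1)$.
\end{theorem}
\begin{proof}
Let $W_i$ be the waiting time at an arc of dimension $i$ in the slotted hypercube. A fraction $p$ of the packets cross this dimension, so
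\begin{equation}\label{eq:Tsl}
T_{\rm sl}=p\sum_{i=1}^d(1+\E W_i).
\end{equation}
By \eqref{eq:cube}, we have $\sum_l\phi_l^2\le\sum_{j\ge0}p^2(1-p)^{2j}=p/(2-p)$. Propositions \ref{prop:upper} and \ref{prop:lower} now give
\[
\frac{1-p}{2-p}\cdot\frac{\rho}{1-\rho}\le\E W_i\le\frac{\rho}{2(1-\rho)}.
\]
Substitute this in \eqref{eq:Tsl} and apply Lemma \ref{lem:slot}.
\end{proof}

The two heavy-traffic bounds differ by a factor $3/2$ for uniform destinations ($p=1/2$), and their ratio tends to one as $p\downarrow0$. At every stage of the $k$-ary butterfly, the same propositions give
\[
\Big(1-\frac1k\Big)\frac{\rho}{2(1-\rho)}\le\E W_i\le\frac{\rho}{2(1-\rho)}.
\]
The left side is the first-stage formula of \cite{KS}.

\section{Loss of Memory along a Path}
In this section, we bound the effect on the root of replacing one input stream by another of the same rate. Fix $\rho,a\in(0,1)$. We consider tree networks in which all loads equal $\rho$ and all forwarding probabilities are at most $a$. Constants depend only on $\rho$ and $a$.

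We begin with one step along a path toward the root. A \emph{link} is a pair $\omega=(\xi,Z)$ of independent sequences. Here $\xi$ is i.i.d.\ Bernoulli$(a')$ for some $a'\le a$, and $Z$ is a sum of independent input streams with total rate $(1-a')\rho$. Given $\eta\in\{0,1\}^{\mathbb Z}$, which marks the idle slots of the preceding queue, feed a queue with
\[
\xi(t)(1-\eta(t))+Z(t).
\]
Define its length $Q^\eta$ by \eqref{eq:loynes}, and let $U^\eta$ mark its idle slots. For a $1$-Lipschitz function $f$, put
\[
\tau=\min\{t\ge0:U^\eta(t)=1\},\qquad \eta^+=U^\eta(\tau+\cdot),\qquad
g(\eta,\omega)=\sum_{s=1}^{\tau}\big[f(Q^\eta(s)+1)-f(Q^\eta(s))\big].
\]
By \eqref{eq:extra}, an extra packet arriving in slot $0$ causes an extra departure in slot $\tau$. The sequence $\eta^+$ is the idle pattern seen from that slot, and $g$ is the total effect of the packet on $f(Q)$.

\begin{lemma}\label{lem:forget}
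There are $C<\infty$ and $\theta\in(0,1)$ with the following property. Let $\omega_1,\dots,\omega_h$ be independent links, where $h\ge1$. Starting from $\eta_0=\eta$, obtain $\eta_j=\eta_{j-1}^+$ by using $\omega_j$, and let $\Gamma(\eta)=\E g(\eta_{h-1},\omega_h)$. Then, for all $\eta,\eta'$ and all $1$-Lipschitz $f$,
\[
|\Gamma(\eta)|\le C,\qquad|\Gamma(\eta)-\Gamma(\eta')|\le C\theta^h.
\]
\end{lemma}
\begin{proof}
We construct a truncated distance that contracts, as in \cite{HMS}. Consider one link. For every $\eta$, the queue is dominated by the queue fed by $\xi+Z$. This input is sub-Poisson with rate at most $1-\delta$, where $\delta=(1-a)(1-\rho)$. Let $B(t)$ denote the run lengths of the dominating queue. Every dominated queue is idle outside these runs. Hence $|g|\le\tau\le B(0)$, and Lemma \ref{lem:run} gives the first assertion. The same lemma lets us fix $\gamma>0$, depending only on $\rho$ and $a$, such that
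\[
\E e^{4\gamma B(0)}\le\min(2,a^{-1/2}).
\]

Apply the same link to two fixed sequences $\eta,\eta'$. Let
\[
\mathcal D=\{t:\eta(t)\ne\eta'(t)\},\qquad D=\sum_{t\in\mathcal D}e^{-\gamma|t|},
\]
and let $D^+$ be the corresponding sum after the step. Unless a point of $\mathcal D$ lies in the dominating run containing $0$, we have $\tau=\tau'$ and $g=g'$. A point $t$ can lie in that run only if $B(0)>|t|$. Thus
\begin{equation}\label{eq:fail}
\Prob(\tau\ne\tau')\le D\,\E e^{\gamma B(0)}\le2D,\qquad
\E|g-g'|\le2D\,\E\big[B(0)e^{\gamma B(0)}\big]\le CD.
\end{equation}

The two inputs differ only at those $t\in\mathcal D$ with $\xi(t)=1$. Within a dominating run, change one input into the other one packet at a time. All intermediate inputs are dominated by $\xi+Z$, so by \eqref{eq:extra} each change alters exactly one departure, which lies in the same run. On the event $\tau=\tau'$, both idle patterns are then shifted by the same amount, at most $B(0)$. On that event,
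\[
D^+\le\sum_{t\in\mathcal D}e^{-\gamma|t|}\,\xi(t)\,e^{\gamma B(t)+\gamma B(0)}.
\]
H\"older's inequality with exponents $2,4,4$ gives
\begin{equation}\label{eq:contract}
\E\big[D^+\ind\{\tau=\tau'\}\big]\le a^{1/2}\big(\E e^{4\gamma B(0)}\big)^{1/2}D\le\beta D,\qquad\beta=a^{1/4}<1.
\end{equation}

Put $K=4/(1-\beta)$ and $\Delta=\min(1,KD)$. If $KD<1$, then \eqref{eq:fail} and \eqref{eq:contract} imply
\[
\E\Delta^+\le2D+K\beta D=\frac{1+\beta}{2}\Delta.
\]
If $KD\ge1$, choose $M$ so that $K\sum_{|t|>M}e^{-\gamma|t|}\le1/2$. The dominating queue is idle in a given slot with probability at least $\delta$. By Lemma \ref{lem:harris}, it is idle throughout $[-M,M]$ with probability at least $\delta^{2M+1}$. On this event $\tau=\tau'=0$ and $\Delta^+\le1/2$. Hence $\E\Delta^+\le(1-\delta^{2M+1}/2)\Delta$.

In both cases $\E\Delta^+\le\theta\Delta$ for a fixed $\theta<1$. The links are independent, so the mean of $\Delta$ after $h-1$ steps is at most $\theta^{h-1}$. Since $D\le\sum_te^{-\gamma|t|}$, we also have $D\le C\Delta$. The second bound in \eqref{eq:fail}, applied to the last link, finishes the proof.
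\end{proof}

\begin{proposition}\label{prop:replace}
Consider two tree networks with all loads equal to $\rho$ and all forwarding probabilities at most $a$. Suppose that the second arises from the first by replacing one input stream $Y$ of a vertex $v$, together with any subtree producing it, by an input stream $Y'$ of the same rate $r$. If $v$ has depth $h$, the stationary queue lengths at the two roots satisfy
\[
\dist(Q,Q')\le
\begin{cases}
C\,r\,\pi_v\,\theta^h,&h\ge1,\\
C\sqrt r,&h=0.
\end{cases}
\]
\end{proposition}
\begin{proof}
Construct $Y$, $Y'$ and the remaining primitives independently. Give each packet $i$ of $Y$ or $Y'$ an independent mark $x_i$, uniform on $[0,1]$. In \emph{system $x$}, vertex $v$ receives the packets of $Y$ with $x_i>x$ and the packets of $Y'$ with $x_i\le x$. Together these form a sub-Poisson stream of rate $r$. Systems $0$ and $1$ are the given networks.

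Almost surely, only finitely many packets affect $Q(0)$ as $x$ varies. Indeed, cover $[0,1]$ by finitely many intervals of length less than $1-\rho$. For each interval, the system that receives every packet present for some $x$ in that interval has all loads below one. In this system, choose an idle slot of the root before $0$, then an earlier idle slot of the preceding vertex on the path, and so on back to $v$. These slots are idle in every dominated system. Packets arriving before the earliest of them therefore have no effect on $Q(0)$.

Fix a $1$-Lipschitz $f$. Let $\partial_i^x(s)$ be the value of $f(Q(s))$ with packet $i$ present, minus its value with packet $i$ absent, when all other packets are as in system $x$. Let $\sigma_i=1$ for packets of $Y'$ and $\sigma_i=-1$ for packets of $Y$. Adding the jumps as $x$ goes from $0$ to $1$ gives
\[
f(Q'(0))-f(Q(0))=\sum_i\sigma_i\,\partial_i^{x_i}(0).
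\]
For fixed $x$, the quantity $\partial_i^x$ does not depend on $x_i$. We integrate over $x_i$ and use stationarity to move the arrival of packet $i$ to slot $0$. This yields
\begin{equation}\label{eq:russo}
\E f(Q')-\E f(Q)=\int_0^1\E\bigg[\sum_{i\text{ in slot }0}\sigma_i\sum_{s\in\mathbb Z}\partial_i^x(s)\bigg]dx.
\end{equation}
To justify the interchanges, note that $|\partial_i^x(s)|$ is at most the value of $\partial_i^x(s)$ for $f(q)=q$. For that $f$, the estimates below bound the unsigned version of the integrand uniformly in $x$.

Suppose that $h=0$. The system without packet $i$ is dominated by system $x$. By \eqref{eq:extra}, $\sum_s|\partial_i^x(s)|$ is at most the run length $B(0)$ of the root in system $x$. Lemma \ref{lem:run} gives $\E B(0)^2\le C$. Each of $Y(0)$ and $Y'(0)$ is Bernoulli or Poisson with mean $r<1$, so its second moment is at most $2r$. By the Cauchy--Schwarz inequality, the integrand is at most $C\sqrt r$ in absolute value.

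Suppose that $h\ge1$, and let $v=v_0,v_1,\dots,v_h=o$ be the path to the root. Let $Z_j$ be the sum of the input streams of $v_j$ other than the one from $v_{j-1}$. Then $\omega_j=(\xi_{v_{j-1}},Z_j)$, $1\le j\le h$, are independent links. They are also independent of the $\sigma$-field $\mathcal G$ generated by $Y$, $Y'$, the marks and the other input streams of $v$.

Condition on $\mathcal G$ and fix a packet $i$ in slot $0$. In the system without $i$, let $S_0$ be the first idle slot of $v_0$ from $0$ on, and let $S_j$ be the first idle slot of $v_j$ from $S_{j-1}$ on. Put
\[
\eta_j=U_{v_j}(S_j+\cdot),\qquad\widetilde\omega_j=\omega_j(S_{j-1}+\cdot).
\]
The link $\omega_j$ is stationary, and $S_{j-1}$ is determined by $\mathcal G$ and the earlier links. Hence, given $\mathcal G$, the $\widetilde\omega_j$ are independent and have the same laws as the $\omega_j$. Moreover, $\eta_0$ is $\mathcal G$-measurable, and $\eta_j=\eta_{j-1}^+$ under $\widetilde\omega_j$.

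By \eqref{eq:extra}, adding packet $i$ adds an arrival at the root exactly when all the coins $\xi_{v_{j-1}}(S_{j-1})$ equal one. Thus
\[
\sum_s\partial_i^x(s)=g(\eta_{h-1},\widetilde\omega_h)\prod_{j=1}^h\xi_{v_{j-1}}(S_{j-1}).
\]
These are the coins at time $0$ of the shifted links. Since $\eta_{j-1}(0)=1$, they affect neither the sequences $\eta_j$ nor $g$. It follows that
\[
\E\Big[\sum_s\partial_i^x(s)\Bigm|\mathcal G\Big]=\pi_v\,\Gamma(\eta_0),
\]
where $\Gamma$ is the function in Lemma \ref{lem:forget}. Both streams have $r$ packets in slot $0$ on average. The integrand in \eqref{eq:russo} is therefore at most $r\pi_v(\sup\Gamma-\inf\Gamma)\le Cr\pi_v\theta^h$ in absolute value.
\end{proof}

The factor $\pi_v$ alone would give no convergence, because these factors sum to one over each level of a butterfly tree. The additional factor $\theta^h$ comes from cancellation. Far from $v$, a removed packet and an added packet see almost the same environment, and the two kinds occur at equal rates.

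\section{Convergence to a Spatial Steady State}
We now compare the trees of two consecutive stages by replacing one stream at a time.

\begin{theorem}\label{thm:limit}
Let $0<\rho<1$. Let $W_i$ be the stationary waiting time at stage $i$ of the $k$-ary butterfly, or in dimension $i$ of the slotted hypercube with $0<p<1$. There are a random variable $W_\infty$ and constants $C<\infty$ and $\kappa\in(0,1)$, depending only on $\rho$ and on $k$ or $p$, such that
\[
\dist(W_i,W_\infty)\le C\kappa^i\qquad\text{for all }i\ge1.
\]
Consequently, the mean total waiting time in the $n$-stage butterfly is $n\,\E W_\infty+c+O(\kappa^n)$ for a constant $c$. In the hypercube, for a constant $c'$,
\[
T_{\rm sl}=dp(1+\E W_\infty)+c'+O(\kappa^d),\qquad T=dp(1+\E W_\infty)+O(1).
\]
\end{theorem}
\begin{proof}
Let $Q_i$ be the corresponding queue length. By \eqref{eq:wait}, $\dist(W_i,W_{i+1})=\dist(Q_i,Q_{i+1})/\rho$.

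In the butterfly, the tree of stage $i$ has $k^i$ exogenous streams of rate $\rho/k$. They enter at vertices of depth $i-1$, where $\pi_v=k^{1-i}$. Replace each stream by the thinned output of a first-stage queue. The result is the tree of stage $i+1$, and all intermediate trees satisfy the hypotheses of Proposition \ref{prop:replace} with $a=1/k$. For $i\ge2$, we obtain
\[
\dist(Q_i,Q_{i+1})\le k^i\cdot C\,\frac\rho k\,k^{1-i}\theta^{i-1}=C\rho\,\theta^{i-1}.
\]

In the hypercube, the vertices at depth $h$ in the tree of dimension $i$ correspond to the $\binom{i-1}{h}$ sequences $i=i_0>i_1>\dots>i_h\ge1$. By \eqref{eq:cube}, such a vertex has $\pi_v=p^h(1-p)^{i-i_h-h}$. Split off from its Poisson stream an independent part of rate
\[
r_v=\rho p(1-p)^{i_h-1}.
\]
Replace that part by a feeder of dimension $1$ with forwarding probability $p(1-p)^{i_h-1}$. Once this is done at every original vertex, \eqref{eq:cube} shows that we have the tree of dimension $i+1$, with the dimension of each original vertex raised by one. Proposition \ref{prop:replace} applies with $a=p$, and $r_v\pi_v=\rho p^{h+1}(1-p)^{i-1-h}$. Hence
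\begin{align*}
\dist(Q_i,Q_{i+1})&\le C(1-p)^{(i-1)/2}+C\sum_{h=1}^{i-1}\binom{i-1}{h}(p\theta)^h(1-p)^{i-1-h}\\
&\le C(1-p)^{(i-1)/2}+C(1-p+p\theta)^{i-1}.
\end{align*}

In both networks the successive distances decay geometrically. The laws with finite mean are complete under $\dist$, so $W_\infty$ exists and the stated rate holds. In particular, $|\E W_i-\E W_\infty|\le C\kappa^i$. The remaining assertions follow by summing over $i$ and using \eqref{eq:Tsl} and Lemma \ref{lem:slot}.
\end{proof}

\section{Arrays of Any Dimension}
In an array, an arc typically receives most of its traffic from a single feeder, so little new contention arises at each hop. The arc from coordinate $x$ to $x+1$ of a line has load $\lambda x(m-x)/m$. Its input streams other than the one from the preceding arc of the line are called its \emph{side streams}. Their total rate is $\lambda(m-x)/m\le\lambda$. The opposite direction is symmetric. In this section $\rho=\lambda\lfloor m^2/4\rfloor/m$ denotes the largest load, so that $4\rho\le\lambda m\le5\rho$.

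\begin{theorem}\label{thm:array}
Fix $d\ge1$ and $0<\rho<1$, and let $\epsilon=1-\rho$. There are $C,c>0$, depending only on $d$ and $\rho$, such that for every side length $m$ the long-run fraction of packets whose total waiting time exceeds $y$ is at most $Ce^{-cy}$. Moreover, in steady state, every arc $v$ satisfies
\[
\Prob(Q_v\ge j)\le\frac{8}{\epsilon^2}\Big(1+\frac{\epsilon^2m}{20}\Big)^{-j/2},\qquad j\ge1.
\]
\end{theorem}
\begin{proof}
Cut each directed line into at most $J=10/\epsilon+1$ segments, each with at most $\lceil\epsilon m/10\rceil$ arcs. Consider a segment $v_1,\dots,v_L$, and work in the tree rooted at $v_L$. Let $Z$ be the sum of $A_{v_1}$ and the side streams of $v_2,\dots,v_L$. These are independent. By Proposition \ref{prop:upper}, $Z$ is sub-Poisson with rate at most $\rho+\lambda\epsilon m/10\le1-\epsilon/2$.

Let $R=\sum_jQ_{v_j}$. If $R(t)+Z(t)\ge1$, some arc of the segment transmits in slot $t$. The packet sent by the last such arc leaves the segment, since otherwise the next arc would also transmit. Thus $R(t+1)\le(R(t)+Z(t)-1)^+$, and $R$ is dominated by the queue fed by $Z$. The waiting time of a packet in the segment is therefore at most the length of the run of this queue in which it enters.

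A run contains as many arrivals as slots. Hence the rate of packets that wait more than $y'$ in the segment is at most $\Prob(B(0)>y')$. The array has at most $2dJm^{d-1}$ segments, and a packet visits at most $dJ$ of them. Packets are generated at total rate $\lambda m^d\ge4\rho m^{d-1}$. By Lemma \ref{lem:run}, the fraction that wait more than $y$ in total is at most
\[
\frac{dJ}{2\rho}\sum_{\ell>y/(dJ)}\ell e^{-\epsilon^2\ell/8}\le Ce^{-cy}.
\]

For the second assertion, let $Y$ be the sum of the side streams of $v$. If $Q_v(0)\ge j$, then \eqref{eq:loynes} gives an interval $I=[-s,0)$ with $A_v(I)\ge s+j$. The preceding arc supplies at most $s$ of these packets, so $Y(I)\ge j$. Put $z=1+\epsilon^2m/20$, so that $\lambda(z-1)\le\epsilon^2/4$. The Cauchy--Schwarz inequality, Lemma \ref{lem:run} and the sub-Poisson property of $Y$ give
\[
\Prob(Q_v\ge j)\le\sum_{s\ge1}\big(e^{-\epsilon^2s/2}\big)^{1/2}\big(z^{-j}e^{\epsilon^2s/4}\big)^{1/2}\le\frac8{\epsilon^2}z^{-j/2}.\qedhere
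\]
\end{proof}

By a union bound, for fixed $d$ and $\rho$, the longest queue during any $N$ slots is $O(1+\log N/\log m)$ with probability tending to one as $m\to\infty$. This is the order obtained in two dimensions in \cite{KL}.

\section{Conclusion}
For every $p\in(0,1)$, greedy FIFO routing in the hypercube has mean delay of order $d/(1-\rho)$, as conjectured in \cite{ST}. In both the slotted hypercube and the butterfly, the waiting time per hop converges geometrically to a limit. Several questions are left open.
\begin{itemize}
\item We have not found the exact heavy-traffic constant within the interval $[d/6,d/4]$. This would require evaluating the covariance in \eqref{eq:drift}.
\item Our rate $\kappa$ tends to one as $\rho\uparrow1$. We expect that a rate independent of the load is possible, but have not proved it.
\item Finite buffers with blocking destroy both the monotonicity and the independence of the feeders, and our arguments do not cover them.
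\end{itemize}

\appendix
\section{Proof of Lemma \ref{lem:slot}}\label{app:slot}
\begin{proof}
Packets addressed to their origin have delay zero in both models. It is therefore enough to prove the bound with $T$ and $T_{\rm sl}$ averaged over the other packets. Let $\Lambda$ be the total rate of these packets.

The slotted network is the continuous-time network with every generation time rounded up to an integer. Start both networks empty, and give each packet the same first arc in both. Give each arc an i.i.d.\ list of routing instructions, common to the two networks, and let its $j$th departure follow the $j$th instruction. Routing is Markovian and service ignores destinations, so each network has the correct law.

If $t_j$ is the $j$th smallest arrival time at an arc, its departure times satisfy $d_j=\max(d_{j-1},t_j)+1$, with $d_0=-\infty$. By induction on the dimension, every departure time is a nondecreasing function of the generation times. It also increases by exactly one when all generation times do. Rounding therefore delays each departure by an amount between zero and one.

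Let $N(t)$ count the packets generated by time $t$, before rounding. Let $E(t)$ and $E_{\rm sl}(t)$ count the deliveries in the two networks. We have shown that
\[
E(t-1)\le E_{\rm sl}(t)\le E(t),
\]
so the time average of $E-E_{\rm sl}$ lies in $[0,\Lambda]$. By Little's law, the time average of $N-E$ is $\Lambda T$. That of $N-E_{\rm sl}$ is $\Lambda(T_{\rm sl}+1/2)$, because rounding adds $1/2$ on average. Hence $0\le T_{\rm sl}+1/2-T\le1$.
\end{proof}

\end{document}
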